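\documentclass[12pt]{amsart}
\usepackage{amssymb,times,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Spc}{Spin^c}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cr}{C^*_{red}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wt}{\widetilde}


\begin{document}

\title{Enlargeability on average, macroscopic largeness, and the reduced index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
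Suppose that the index of a closed $\Spc$-manifold in the $K$-theory of the reduced group $C^*$-algebra is torsion. We show that the degree of any map from a covering space to a sphere is then bounded by a constant times the conformal energy of the part of the map that fails to contract. This strengthens the theorem of Hanke, Kotschick, Roe and Schick that enlargeable manifolds are Baum--Connes essential. We also show that the metric hypothesis cannot be replaced by its homological counterpart: in every dimension at least four there is a macroscopically large closed spin manifold whose reduced index is zero.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{s:intro}

This paper is concerned with the kinds of largeness that force a closed manifold to have non-zero index. Let $M$ be a closed connected manifold of dimension $m$, with fundamental group $\Gamma$ and classifying map $c\colon M\to B\Gamma$. A $\Spc$-structure determines an index
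\[
\alpha(M)\in K_m(\Cr\Gamma)\ ,
\]
and $M$ is called {\it Baum--Connes essential} if $\alpha(M)\neq0$. Hanke, Kotschick, Roe and Schick~\cite[Theorem~1.7]{HKRS} proved that this is so for all $K$-theory enlargeable manifolds, in particular for $\Spc$-manifolds that are enlargeable in the sense of Gromov and Lawson~\cite{GL}. For the maximal $C^*$-algebra there are theorems of this kind under weaker hypotheses, due to Hanke and Schick~\cite{HS,HS2} and to Kubota~\cite{Ku}. These do not imply the corresponding reduced statements, and the reduced assembly map is now known not to be rationally injective in general~\cite{OA1}. All indices below are reduced.

We first extend the theorem of~\cite{HKRS} to an inequality valid for all maps to spheres. We then disprove the natural further extension, in which only homological largeness is assumed.

\subsection*{Enlargeability on average}

Fix a Riemannian metric on $M$. A {\it test map} is a smooth map $f\colon\overline M\to S^n$, defined on a connected covering of $M$, which sends the complement of a compact set to the base point. If $M$ is $\Spc$, the image of the fundamental class in $K_m(S^n,*)$ is an integer $\deg_Kf$. It is zero if $m-n$ is odd or negative, and it is the ordinary degree if $n=m$. Put
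\[
\mathcal E_\epsilon(f)=\int_{\{|df|>\epsilon\}}|df|^m\ .
\]

\begin{thm}\label{t:ineq}
{\rm (1)} If $M$ is $\Spc$ and $\alpha(M)$ has finite order, then there are $\epsilon,C>0$ such that
\[
|\deg_Kf|\leq C\,\mathcal E_\epsilon(f)
\]
for all test maps $f$ on all coverings of $M$.

{\rm (2)} If $M$ is oriented and $c_*[M]=0\in H_m(\Gamma;\Q)$, then the same holds for the ordinary degree of test maps to $S^m$.
\end{thm}

Maps concentrated in small balls show that the exponent $m$ cannot be lowered, and that the linear dependence on $\mathcal E_\epsilon$ cannot be improved.

\begin{defn}
We call $M$ {\it enlargeable on average} if for each $\epsilon>0$ some test map to $S^m$ satisfies $\mathcal E_\epsilon(f)<\epsilon\,|\deg f|$. Allowing all spheres and using $\deg_K$, we obtain the notion of {\it $K$-theory enlargeability on average}.
\end{defn}

\begin{cor}\label{c:avg}
If a closed $\Spc$-manifold is $K$-theory enlargeable on average, then $\alpha(M)$ has infinite order. A closed oriented manifold that is enlargeable on average is rationally essential.
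\end{cor}

Enlargeability is the case $\mathcal E_\epsilon(f)=0$, so this contains Corollary~1.3 and Theorems~1.5 and~1.7 of~\cite{HKRS}. No Lipschitz bound is needed now. For instance, it suffices that $\int|df|^p/|\deg_Kf|$ have infimum zero for one exponent $p>m$. For maps on the universal covering the new hypothesis is strictly weaker than the old one, see Remark~\ref{r:folner}. We do not have a manifold separating the two notions when all coverings are allowed.

\subsection*{Homological largeness}

An oriented manifold is {\it macroscopically large} if the fundamental class of $\wt M$ is non-zero in the coarse homology $HX_m(\wt M;\Q)$. It is shown in~\cite{HKRS} that universally enlargeable manifolds have this property, and it is observed there that the coarse Baum--Connes conjecture would lead from it to $\alpha(M)\neq 0$. One would therefore like to know whether every macroscopically large $\Spc$-manifold is Baum--Connes essential. The answer is negative, even under the following stronger hypothesis.

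\begin{defn}
A closed oriented manifold $M$ is {\it totally essential} if
\[
c_*[M]\otimes v\neq0\in H_m(\Gamma;V)
\]
for every $\Q\Gamma$-module $V$ and every non-zero invariant vector $v\in V$.
\end{defn}

Aspherical manifolds are totally essential, by Poincar\'e duality. Totally essential manifolds are macroscopically large. Indeed, the bar complex of $\Gamma$ with coefficients in the module $\Q^\Gamma$ of all functions is the union of the locally finite chain complexes of the Rips complexes of $\Gamma$. Hence $H_m(\Gamma;\Q^\Gamma)=HX_m(\wt M;\Q)$, and $c_*[M]\otimes1$ is the coarse fundamental class.

\begin{thm}\label{t:example}
In each dimension $m\geq4$ there is a totally essential closed spin manifold $M$ with $\alpha(M)=0$. Its real index $\alpha_\R(M)\in KO_m(\Cr\Gamma)$ is zero as well.
\end{thm}

The range of dimensions is optimal, because the Baum--Connes conjecture holds for fundamental groups of closed oriented manifolds of dimension at most three~\cite{MOP}. By Corollary~\ref{c:avg} these manifolds are not enlargeable, even on average; compare the question of Brunnbauer and Hanke~\cite{BH} recalled in~\cite[Section~2.9]{Dr}. They are not aspherical, and we do not decide whether all closed aspherical $\Spc$-manifolds are Baum--Connes essential.

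The closest earlier result is the theorem of OpenAI~\cite{OA1} that the Bott class of a rationally essential torus can die in the reduced $C^*$-algebra of a finitely generated group. That theorem asserts neither finite presentability nor non-vanishing in coarse homology, and we need both. We do not use it, but we do use ideas from its proof and from~\cite{OA2,Yu}. They are listed in Subsection~\ref{ss:outline}.

\section{Proof of Theorem~\ref{t:ineq}}\label{s:ineq}

The idea of playing an index against the commutator of the Dirac operator with a map goes back to Vafa and Witten~\cite{VW}, see also~\cite{Macro}. We combine it with two known results.
\begin{enumerate}
\item[(I)] If a Dirac type operator on $M$, twisted by the Mishchenko bundle, has index zero in $K_m(\Cr\Gamma)$, then it becomes invertible after adding a self-adjoint smoothing operator, which is odd if $m$ is even~\cite{LP}.
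\item[(II)] For $m\geq2$ and $w\geq0$, the operator $\sqrt{1-\Delta}-w$ on $\R^m$ has at most $C_m\int w^m$ negative eigenvalues~\cite{Cw,Da}.
\end{enumerate}

\begin{prop}\label{p:ineq}
Let $m\geq2$, and let $D$ be a Dirac type operator on $M$, graded if $m$ is even, whose index in $K_m(\Cr\Gamma)$ is zero. Let $n\equiv m \pmod 2$, and let $\beta_n$ generate $K^n(S^n,*)$. Then there are $\epsilon,C>0$ such that
\[
|\langle[\overline D],f^*\beta_n\rangle|\leq C\,\mathcal E_\epsilon(f)
\]
for all test maps $f\colon\overline M\to S^n$, where $\overline D$ is the lift of $D$.
\end{prop}

\begin{proof}
Write $\overline M=\wt M/\Lambda$, and regard functions on $\overline M$ as functions on $\wt M$. All constants will be independent of $\Lambda$ and $f$. Approximating the perturbation in (I) in norm, we get an invertible self-adjoint operator $\DD=D+K$ on $\wt M$, where $K$ has a smooth $\Gamma$-invariant kernel supported within some distance $R$ of the diagonal. Let $\FF$ be the sign of $\DD$.

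{\it Reduction to a dimension count.} For odd $n$ represent $\beta_n$ by a smooth unitary matrix function on $S^n$, and let $U$ be its composition with $f$. For even $n$ let $P$ be the composition of the Bott projection with $f$, and let $U=2P-1$. Consider the space of $L^2$-sections on $\wt M$
\[
\mathcal N(U)=\{\zeta \mid \FF\zeta=\zeta,\ \FF U\zeta=-U\zeta\}\ .
\]
As $K$ is bounded, $\FF$ represents the class in $KK_m(C_0(\overline M),\Cr\Lambda)$ of $\overline D$ twisted by the Mishchenko bundle of $\overline M$. Pair this class with $f^*\beta_n$ and apply the canonical trace. By the $L^2$-index theorem, in the form used in~\cite[Section~6]{HKRS}, the result is $\langle[\overline D],f^*\beta_n\rangle$.

For odd $n$ the pairing is the index of the compression of $U$ to the positive eigenspace of $\FF$. Its kernel and cokernel are $\mathcal N(U)$ and $\mathcal N(U^*)$. For even $n$ it is the graded index of $P\FF P$, since $\FF^2=1$ and so constant projections contribute nothing. Here $\eta\mapsto\eta+\FF\eta$ embeds the kernel into $\mathcal N(U)$. In both cases it is enough, by symmetry, to prove $\dim_\Lambda\mathcal N(U)\leq C\mathcal E_\epsilon(f)$.

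{\it An estimate on $\mathcal N(U)$.} The operator $[\DD,U]$ is bounded, and
\[
[\FF,U]=-\frac1\pi\int_\R(\DD+it)^{-1}[\DD,U](\DD+it)^{-1}\,dt\ .
\]
The integral still converges in norm after multiplication by $|\DD|^{1/2}$. For $\zeta\in\mathcal N(U)$ we have $2U\zeta=-[\FF,U]\zeta$. Thus $U\zeta$ lies in the domain of $|\DD|^{1/2}$, and so does $\zeta$, because $U^*$ preserves this domain by interpolation. Since $\langle\DD U\zeta,U\zeta\rangle\leq0$, we obtain
\begin{equation}\label{eq:form}
\||\DD|^{1/2}\zeta\|^2\leq|\langle U^*[\DD,U]\zeta,\zeta\rangle|\leq C\int(|df|+o)\,|\zeta|^2\ ,
\end{equation}
where the bounded function $o(y)=\int_{B(y,R)}|f(x)-f(y)|\,dx$ accounts for $[K,U]$.

Choose a finite atlas of $M$ trivializing the bundle, and subordinate functions whose squares sum to $1$. Their lifts give an isometry $\zeta\mapsto(\zeta_i)$ into a sum of spaces of vector-valued $L^2$-functions on $\R^m$, with $\Gamma$ permuting the summands freely. This map is bounded from the domain of $\DD$ to the sum of the Sobolev spaces $H^1$. Interpolation and~\eqref{eq:form} give
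\begin{equation}\label{eq:charts}
\sum_i\langle\sqrt{1-\Delta}\,\zeta_i,\zeta_i\rangle\leq C_1\int(|df|+o)\,|\zeta|^2\qquad\text{for }\zeta\in\mathcal N(U)\ .
\end{equation}

{\it Removing the contracting part.} Let $g=|df|\cdot1_{\{|df|>\epsilon\}}$. Integration along minimal geodesics from $y$ yields
\[
o\leq C_2(\epsilon+Ig)\ ,\qquad Ig(y)=\int_{B(y,R)}g(x)\dist(x,y)^{1-m}\,dx\ ,
\]
with $C_2$ independent of $\epsilon$. Fix $\epsilon$ with $C_1(1+2C_2)\epsilon\leq\frac12$, and put $w=2C_1(g+o\cdot1_{\{Ig>\epsilon\}})$. Since the left side of~\eqref{eq:charts} is at least $\|\zeta\|^2$, it is at most $\int w|\zeta|^2$. By the Schur test $I$ is bounded on $L^m(\overline M)$, uniformly in $\Lambda$. Chebyshev's inequality then gives
\[
\int_{\overline M}w^m\leq C\int_{\overline M}g^m=C\,\mathcal E_\epsilon(f)\ .
\]
Let $\mathcal N_i$ be the negative spectral subspace of $\sqrt{1-\Delta}-2w_i$, where $w_i$ is $w$ on the $i$-th chart and zero elsewhere. If $\zeta\in\mathcal N(U)$ and $\zeta_i\perp\mathcal N_i$ for all $i$, then the left side of~\eqref{eq:charts} is also at least $2\int w|\zeta|^2$, and so $\zeta=0$. Therefore $\mathcal N(U)$ injects equivariantly into $\bigoplus_i\mathcal N_i$. By (II) this space has $\Lambda$-dimension at most $C\int_{\overline M}w^m$.
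\end{proof}

Theorem~\ref{t:ineq} is vacuous for $m\leq1$. For part (1), apply the proposition to a sum of copies of the $\Spc$ Dirac operator and to the finitely many $n\leq m$. For part (2), twist the signature operator (the odd one if $m$ is odd) by a virtual bundle so that its Chern character becomes a non-zero multiple of $[M]$. Its image in $K_m(B\Gamma)$ is then torsion. The proposition applies to a sum of copies of this operator, and the pairing with $f^*\beta_m$ is a fixed non-zero multiple of $\deg f$. This proves the theorem. Corollary~\ref{c:avg} follows because $\mathcal E_\epsilon$ is non-increasing in $\epsilon$.

\begin{rem}\label{r:folner}
For $m\geq4$, surgery on $T^m\subset T^{m+1}$ produces a manifold $M$ with fundamental group $\Z^{m+1}$ and a degree one map to $T^m$. It is not macroscopically large, hence not universally enlargeable. Take an $\epsilon$-contracting map of non-zero degree on a finite cover and lift it to $\wt M$. Cut it off along the boundary of a box of $R^{m+1}$ fundamental domains, using a periodic homotopy to a map that is constant near the $(m-1)$-skeleton. The degree grows like $R^{m+1}$, whereas $\mathcal E_\epsilon=O(R^m)$. So the universal covering does exhibit $M$ as enlargeable on average.
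\end{rem}

\section{Expanders, codes and small cancellation}\label{s:graph}

\subsection{Outline of the proof of Theorem~\ref{t:example}}\label{ss:outline}

We construct a recursively presented group $G=N\rtimes Q$ containing $\Z^2$. The Cayley graph of $Q$ contains an infinite tower of expanders, and $N$ is generated by finite groups, called lamps, one at each vertex. Certain infinite sums of operators, indexed by the levels of the tower, turn out to be close to $\Cr G$, and they allow us to cancel the Bott class of $\Z^2$. The homology class of the torus survives with all coefficients. At the end we embed $G$ in a finitely presented group and apply surgery.

Several ideas come from~\cite{OA1}: a tower of expanders with voltages, the division of the Cayley graph into disjoint domains and a forest, and cancellation of the Bott class in a sequence algebra. Lamps subject to linear codes, the confinement of overlaps to one ball, and the resulting extension of codewords appear in~\cite{OA2,Yu}. The labelling follows Osajda~\cite{Os}. The lamps of~\cite{OA2,Yu} commute. Such lamps cannot help to kill a class coming from $Q$, since $\Cr Q$ is a retract of $\Cr G$ when $N$ is amenable. We use a quotient of a graph product instead.

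The parameters are chosen in this order: a large integer $d$, an alphabet $S$, an integer $b$, and a starting level $j_0$. The last is taken large enough for all asymptotic statements below.

\subsection{The tower}

Let $2d-1$ be a prime congruent to $1$ modulo $4$. Let $E_j$ be the vertex set of the Lubotzky--Phillips--Sarnak graph~\cite{LPS} of degree $2d$ associated with the $j$-th prime $q_j\equiv1 \bmod 4(2d-1)$. It is a Cayley graph of $\mathrm{PSL}_2(\F_{q_j})$ of girth at least $2\log_{2d-1}q_j$, and its adjacency operator has norm at most $2\sqrt{2d-1}$ on the complement of the constants. By the prime number theorem for progressions, $|E_{j+1}|/|E_j|\to1$, and $j^2\leq|E_j|\leq j^4$ for large $j$. We only use large $j$, and call $j$ the {\it level}.

We define a directed graph $E$ on the disjoint union of the $E_j$. Every edge has a {\it port} $(\tau,i)$, with {\it type} $\tau\in\{0,\dots,7\}$ and $1\leq i\leq d$. An edge of type $\tau$ goes from $E_j$ to $E_{j'}$, where $j'=j+1$ for $\tau=1,2,3$ and $j'=j$ otherwise. For each port a vertex has at most one outgoing and one incoming edge, so degrees are at most $\delta=16d$. Paths may traverse edges in either direction.

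The edges of type $0$ are those of the above Cayley graphs. We add the others level by level and port by port. At level $j$ we join two available vertices as long as there are two at distance more than $\frac12\log_\delta j$ in the graph built so far. When this stops, either no source is available or all available targets lie in a ball with at most $j$ vertices. So each port has $(1-o(1))|E_j|$ edges starting at level $j$.

By considering its last edge, or the girth of $E_i$, we see that every cycle has a vertex of some level $i$ and length at least $\frac12\log_\delta i$. Put $\ell_j=\lfloor\frac1{400}\log_\delta j\rfloor$. Since the level changes by at most one along an edge, we get:
\begin{enumerate}
\item[(E1)] A non-trivial reduced closed path starting at level $j$ has length at least $100\,\ell_j$.
\end{enumerate}

\begin{lem}\label{l:label}
There is a computable labelling of the edges of $E$ by a finite set $S$, such that the label determines the port and
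\begin{enumerate}
\item[(E2)] a reduced path of length $\ell_j$ starting at level $j$ is the only path in $E$ with its label.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B_k$ be the subgraph spanned by the levels $2^k\leq j<2^{k+3}$, and let $n_k=\ell_{2^k}$. Then $n_k$ grows linearly and $|B_k|\leq C^{n_k}$. Fix the residue of $k$ modulo $3$, so that the $B_k$ are disjoint. We colour their vertices with $\kappa$ colours, one graph after another. For $B_k$ we avoid the following events, for all $k'\leq k$ of the same residue: a reduced path of length $n=n_{k'}$ in $B_k$ has the same colours as a different path in $B_{k'}$ with the same sequence of oriented ports.

Both paths are embedded, and their $i$-th vertices differ for each $i$. For a random colouring the event therefore has probability at most $\kappa^{-n/2}$. It involves at most $2n+2$ vertices. A vertex of $B_k$ is involved in at most $2(n+1)(\delta C)^n$ events with given $k'$. Give an event involving $t$ vertices the weight $2^t$ times its probability. If $\kappa$ is large, independently of $k$ and of earlier choices, the weights at each vertex sum to at most $\frac12$. The Lov\'asz local lemma~\cite[Lemma~5.1.1]{AS} applies with these weights. So a good colouring exists, and a finite search finds it.

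Do this for all three residues, and label an edge by its port and all colours of its ends. Suppose that two different reduced paths starting at levels $j$ and $j'$ have the same label and length $\ell_{\min(j,j')}$. The levels along each cross at most one power of $2$. Hence, for one residue, the paths lie in graphs $B_k$ and $B_{k'}$. Their initial segments give an excluded event.
\end{proof}

Choose $b$ with $2^b\geq4|S|^2$ and put $F=\F_2^b$. Now choose $j_0$, and discard all lower levels and all labels no longer used. We may assume that each remaining label occurs infinitely often.

Let $A_j=\F_2^j$ and $A=\bigcup_jA_j$, with coordinates $x_1,x_2,\dots$. Let
\[
H=\Z^2\times\GL\ ,\qquad \Z^2=\langle u_1,u_2\rangle\ ,\qquad \GL=\bigcup_j\GL_j(\F_2)\ ,
\]
acting on $A$ through $\GL$. Let $\sigma_j\in\GL$ exchange $x_1$ and $x_{j+1}$, and let $\rho_j\in\GL$ replace $x_1$ by $x_1+x_{j+1}$. Let $(h_j)_{j\geq j_0}$ be a computable enumeration of $H$. Define voltages by
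\[
\begin{array}{c|cccccccc}
\tau&0&1&2&3&4&5&6&7\\ \hline
h_{\tau,j}&1&1&\sigma_j&\rho_j&u_1&u_2&u_1^{2^{j-j_0}}&h_j
\end{array}
\]
Let $Y$ be the covering of $E$ with vertices $(h,e)$, $h\in H$, in which an edge $e\to e'$ of type $\tau$ starting at level $j$ lifts to $(h,e)\to(hh_{\tau,j},e')$. Types $0$, $1$ and $7$ make $Y$ connected. By (E1), the ball of radius $20\,\ell_j$ about a vertex of level $j$ in $Y$ is a tree, injects into $E$, and has at most $\sqrt j$ vertices. We call subsets of such balls {\it small}.

Write $\chi$ for the first coordinate, both on $A$ and on $F$.

\begin{lem}\label{l:code}
There is a computable family of linear maps $\iota_e\colon F\to A_j$, $e\in E_j$, with $\chi\iota_e=\chi$ and with the following properties, where $\iota_{(h,e)}=h\iota_e$.
\begin{enumerate}
\item[(C1)] A non-zero functional on $A_j$ vanishes on $\iota_e(F)$ for at most $2^{1-b}|E_j|$ vertices $e\in E_j$.
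\item[(C2)] If $Z\subset Y$ is small, then $\sum\iota_y\colon\bigoplus_{y\in Z}F\to A$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that the levels below $j$ have been treated. Choose the $\iota_e$, $e\in E_j$, independently and uniformly subject to $\chi\iota_e=\chi$. A non-zero functional vanishes on $\iota_e(F)$ with probability at most $2^{-b}$. By the Chernoff bound, (C1) fails with probability at most $2^j\exp(-2^{-b}j^2/3)$.

Up to the action of $H$, at most $(2j)^5$ of the above balls meet level $j$, and each has at most $\sqrt{2j}$ vertices. Consider a relation $\sum\iota_y(a_y)=0$ in such a ball, involving only levels up to $j$, with $a_y\neq0$ for some $y$ of level $j$. It holds with probability at most $2^{1-j}$, because the ball injects into $E$. The probability that some such relation holds is at most $(2j)^5\,2^{b\sqrt{2j}+1-j}$. Both bounds are below $\frac12$ for $j\geq j_0$, so a finite search succeeds.
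\end{proof}

\subsection{The group $Q$}

Let $Q$ be generated by $S$, with the labels of all closed paths in $Y$ as relations, and let $X$ be its Cayley graph. A {\it piece} is a reduced path in $Y$ whose label occurs on two different paths in $E$. Edges are pieces. By (E1) and (E2), a piece on a simple closed path $\gamma$ has length less than $|\gamma|/100$. So $Y$ satisfies the graphical small cancellation condition $Gr'(1/100)$. We use two standard consequences, valid for infinite graphs.
\begin{enumerate}
\item[(S1)] Every label-preserving map $Y\to X$ is an isometric embedding with convex image \cite[Lemma~2.15]{GS}. We call these images {\it cells}.
\item[(S2)] Every non-trivial cyclically reduced closed path in $X$ has a subpath which, together with at most three pieces, forms a simple closed path in a cell. This is Greendlinger's lemma~\cite[Chapter~V]{LS}, applied to the diagrams of~\cite[Lemma~2.13]{Gr}.
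\end{enumerate}
Embed $Y$ so that some vertex $(1,e_0)$ is the identity. The deck group $H$ becomes a subgroup of $Q$. Writing $e$ for $(1,e)$, we have $E_j\subset Q$ and $(h,e)=he$. The cells are the translates $qY$, and by (E2) the stabilizer of $Y$ is $H$. The intersection of two distinct cells is convex, and every reduced path in it is a piece.

From now on, distances and balls within a cell refer to the least number of pieces needed to join two vertices. By (E2), balls of radius at most $9$ are small subtrees. We call two distinct vertices {\it linked} if some cell contains both.

\begin{lem}\label{l:helly}
Three cells that meet pairwise have a common vertex.
\end{lem}

\begin{proof}
Suppose that $C_1,C_2,C_3$ have none. Choose $v_{ij}\in C_i\cap C_j$ spanning a geodesic triangle of least perimeter. Its sides lie in the three cells, and by minimality it is cyclically reduced. By (S2) it has a subpath covering more than $97/100$ of a simple closed path $\gamma$ in a cell $C$. If $C$ is not one of the $C_i$, this subpath consists of at most four pieces. If $C=C_1$, say, it avoids $v_{23}$, and so consists of at most two pieces and a geodesic of length at most $|\gamma|/2$. Both are impossible.
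\end{proof}

\begin{lem}\label{l:feet}
Fix a base vertex $g\in Q$. Each cell $C$ can be given a rank $\rk C\geq1$ and a ball $Z_C\subset C$, its \emph{foot}, with the following properties. The cells of rank $1$ are those containing $g$, and their feet are the balls of radius $8$ about $g$. All other feet have radius $4$. Moreover, the \emph{core} $C^\circ=C\setminus Z_C$ satisfies:
\begin{enumerate}
\item[(a)] $C^\circ$ meets no other cell of rank at most $\rk C$.
\item[(b)] If $w$ lies in a cell of rank at most $\rk C$ and is linked to a vertex of $C^\circ$, then $w\in C$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the flag complex on the set consisting of all cells and of $\{g\}$, in which two members are adjacent if they meet. It is simply connected, because the cells cover $X$, their intersections are connected, and their loops normally generate $\pi_1(X)$. By Lemma~\ref{l:helly}, two neighbours of $C$ are adjacent exactly if their traces on $C$ meet. A cycle of four or five such traces lies in a tree, and intersection graphs of subtrees of a tree are chordal. So links have no induced cycles of length four or five, and the complex is systolic.

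Let the rank be the distance from $\{g\}$. The projection lemma for systolic complexes~\cite[Section~7]{JS} says that for a simplex with all vertices of rank $r\geq1$, the common neighbours of rank $r-1$ span a non-empty simplex.

Let $\rk C=r$. Choose a point $o\in C$ in a neighbour of rank $r-1$, and make it the centre of $Z_C$. By the projection lemma and Lemma~\ref{l:helly}, all neighbours of rank $r-1$ meet $C$ within distance $2$ of $o$, and all neighbours of rank $r$ meet it within distance $3$. This proves (a).

Suppose that (b) fails, with $v\in C^\circ$, $v,w\in C'$, and $w\in C''\setminus C$, $\rk C''\leq r$. By (a) we have $\rk C'=r+1$, and so $\rk C''=r$. The projection lemma for $C'$ shows that $C$ meets $C''$. A common vertex of the three cells lies within distance $3$ of $o$. Then $v$ lies within distance $4$, a contradiction.
\end{proof}

\begin{cor}\label{c:forest}
The cores are pairwise disjoint. The edges of $X$ that do not lie in a core form a forest. Finally, $H_1(X;\Q)=\bigoplus_CH_1(C;\Q)$.
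\end{cor}

\begin{proof}
Disjointness follows from (a). In a cycle of edges not lying in cores, the subpath given by (S2) would stay in a ball of radius $9$. This ball is a tree, so we would get a simple closed path made of at most $21$ pieces, which is impossible. The groups $H_1(C)$ span $H_1(X)$ by the definition of $Q$. In a finite sum of non-zero cycles from different cells, a summand of maximal rank has an edge not contained in the foot, and by (a) that edge does not cancel.
\end{proof}

\section{Lamp groups}\label{s:lamps}

Let $\wt N$ be the graph product of copies $F_v$ of $F$, $v\in Q$, in which $F_v$ and $F_w$ commute if $v$ and $w$ are linked. For normal forms in graph products we refer to~\cite{Green}. The lamps in a set $U\subset Q$ generate their own graph product $\wt N(U)$. For a cell $C$ put $\wt A_C=\wt N(C)=\bigoplus_{v\in C}F_v$.

If $C=qY$, the maps $\iota_{q^{-1}v}$ define a homomorphism $\wt A_C\to A$. It is onto by (C1), and its kernel $R_C$ does not depend on the choice of $q$. Put $A_C=\wt A_C/R_C$, and define
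\[
N=\wt N/\langle\!\langle R_C\mid C\text{ a cell}\rangle\!\rangle\ ,\qquad \wt G=\wt N\rtimes Q\ ,\qquad G=N\rtimes Q\ .
\]
The group $G$ is generated by $S$ and the lamp $F=F_1$. It is recursively presented, since all our choices were computable.

\begin{prop}\label{p:lamps}
{\rm (1)} Each $A_C$ embeds in $N$.

{\rm (2)} For any base vertex, let $U_1$ be the union of the feet of the cells of rank $1$. The amalgam of $\wt N(U_1)$ with the groups $A_C$, $\rk C=1$, along the subgroups $\wt N(Z_C)$ embeds in $N$.

{\rm (3)} For every $\Q N$-module $V$ the map $H_*(\wt N;V)\to H_*(N;V)$ is an isomorphism.
\end{prop}

\begin{proof}
Let $X_r$ be the set of vertices of the cells of rank at most $r$, and let $U_r$ be $X_r$ with the cores of rank $r$ removed. By Lemma~\ref{l:feet}(a), we have $X_{r-1}\subset U_r$, and $U_r\cap C=Z_C$ if $\rk C=r$.

For (1), fix a cell $C_0$ and put the base vertex in it. We define maps $F_v\to A_{C_0}$, starting with the natural ones on $C_0$. At stage $r$, use the zero map at the vertices of $U_r$ not yet treated. On a cell $C\neq C_0$ of rank $r$ the maps are now given exactly on $Z_C$. By (C2) they extend to a linear map $A_C\to A_{C_0}$, which we use on $C^\circ$. The result is a left inverse $N\to A_{C_0}$.

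Let $N_r$ be the quotient of $\wt N(X_r)$ by the $R_C$ with $\rk C\leq r$, and let $N_r'$ be the quotient of $\wt N(U_r)$ by the $R_C$ with $\rk C<r$. Then $N$ is the direct limit of
\[
\wt N(U_1)=N_1'\lra N_1\lra N_2'\lra N_2\lra\cdots\ .
\]
By Lemma~\ref{l:feet}(b), $N_r$ is the amalgam of $N'_r$ with the $A_C$, $\rk C=r$, along the groups $\wt N(Z_C)$. These inject on both sides by (C2) and (1). We pass from $N_r$ to $N'_{r+1}$ by adding the vertices $v\in U_{r+1}\setminus X_r$ one at a time. Each step amalgamates with $B\times F_v$ along $B$, where $B$ is generated by the earlier lamps linked to $v$. So all maps in the sequence are injective, which proves (2).

In such a step, let $C$ be a cell containing $v$ and an earlier vertex $w$. Then $\rk C\geq r+1$, and both vertices lie in $Z_C$, so their distance in $C$ is at most $8$. By (2), applied with base vertex $v$, the group $B$ is the graph product of its lamps. Hence $\wt N$ is built by the same sequence of amalgams, with the same edge groups, except that $\wt A_C$ takes the place of $A_C$. The kernel $R_C$ is locally finite, so $H_*(\wt A_C;V)\cong H_*(A_C;V)$. Now (3) follows from the Mayer--Vietoris sequences and passage to direct limits.
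\end{proof}

We identify $A$ with $A_Y\subset N$, so that $A\rtimes H\subset G$. For $\theta\in\{0,\chi\}$ let $P_\theta\in\C[F]$ and $p_{\theta,j}\in\C[A_j]$ be the projections belonging to the character $(-1)^\theta$. For $x\in\C[N]$ and $v\in Q$ write ${}^vx=vxv^{-1}$.

\begin{lem}\label{l:norms}
For every vertex $v$ the following hold in $\Cr N$.

{\rm (1)} $\|\sum_w{}^wP_\theta\|\leq2d$, where $w$ runs over the other ends of the edges of $X$ of one type leaving $v$, or of those entering $v$.

{\rm (2)} $\|\sum_q{}^qp_{\theta,j_0}\|\leq2$, where $q$ runs over the elements with $v\in qE_{j_0}$.
\end{lem}

\begin{proof}
If two abelian groups of order $n$ generate their free product, then projections $p,p'$ belonging to characters of these groups satisfy $\|pp'\|\leq2/\sqrt n$. Indeed, $pp'$ can be identified with $1/n$ times the incidence operator of the $n$-regular Bass--Serre tree. Also, a sum of $k$ projections whose pairwise products have norm at most $t$ has norm at most $1+kt$. We apply Proposition~\ref{p:lamps}(2) with base vertex $v$.

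Let $w\neq w'$ be neighbours as in (1) with the same port. By (S2) the path $w,v,w'$ is geodesic. A cell containing $w$ and $w'$ would contain this path, which is impossible. So $w,w'\in U_1$ are not linked, and their lamps generate a free product. Each of the $d$ ports thus contributes at most $1+2|S|2^{-b/2}\leq2$.

The elements $q$ in (2) give distinct cells $C=qY$ of rank $1$. The vector space $\wt N(Z_C)$ has dimension at most $b\sqrt{j_0}$. So $qA_{j_0}q^{-1}$ has a subspace of dimension $\lceil j_0/2\rceil$ meeting it trivially. Any two of these subspaces generate a free product in the amalgam, and ${}^qp_{\theta,j_0}$ lies below the projection of a character of its subspace. The sum has norm at most $1+2j_0^4\,2^{-j_0/4}\leq2$.
\end{proof}

\section{Vanishing of the Bott class}\label{s:bott}

The regular representation of $G$ acts on $\mathcal H=\ell^2(Q)\otimes\ell^2(N)$ by
\[
(x\eta)(v)={}^vx\,\eta(v)\ ,\qquad(q\eta)(v)=\eta(vq)\qquad(x\in N,\ q\in Q)\ .
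\]
Fix a base vertex. Let $\xi_{q,j}\in\ell^2(Q)$ be the normalized characteristic function of $qE_j\cap(qY)^\circ$. This set misses at most $\sqrt{2j}$ points of $qE_j$. By Corollary~\ref{c:forest} the $\xi_{q,j}$ have disjoint supports. With $J=\{j\geq j_0\}$ we get an isometry
\[
W\colon\ell^2(J)\otimes\mathcal H\lra\mathcal H\ ,\qquad \delta_j\otimes\delta_q\otimes x\longmapsto\xi_{q,j}\otimes x\ .
\]
Using matrix units $e_{j,k}$ on $\ell^2(J)$, define operators on $\mathcal H$ by
\[
T(\theta,\tau,\theta')=W\Big(\sum_je_{j,j'}\otimes p_{\theta,j}\,h_{\tau,j}\,p_{\theta',j'}\Big)W^*\ ,\qquad w_\theta\,\eta=W(\delta_{j_0}\otimes p_{\theta,j_0}\eta)\ .
\]

\begin{prop}\label{p:approx}
Each $T(\theta,\tau,\theta')$ and each $w_\theta$ is within distance $Cd^{-1/2}$ of $\Cr G$, where $C$ is an absolute constant.
\end{prop}

\begin{proof}
Write $\approx$ for equality up to an error of this size. Errors that tend to zero with $j_0\to\infty$ are absorbed by the choice of $j_0$. Let $a_\tau\in\C[Q]$ be $1/d$ times the sum of the labels of type $\tau$. Its matrix on $\ell^2(Q)$ has an entry $1/d$ for each edge of type $\tau$. Let $a^\circ_\tau$ be the part coming from edges in cores, so that $\|a_\tau^\circ\|\leq1$.

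Root each tree of the forest of remaining edges. The edges pointing from a parent to a child contribute to $P_\theta(a_\tau-a^\circ_\tau)P_{\theta'}$ a matrix whose rows have disjoint supports. By Lemma~\ref{l:norms}(1) each row has norm at most $\sqrt{2d}/d$. The other edges are treated by taking adjoints. Hence
\begin{equation}\label{eq:a}
P_\theta a_\tau P_{\theta'}\approx P_\theta a_\tau^\circ P_{\theta'}\ .
\end{equation}
Within the cell $qY$, the edges of type $\tau$ leaving $qE_j$ end in $qh_{\tau,j}E_{j'}$, and $(1-o(1))\,d\,|E_j|$ of them lie in the core. This count and the eigenvalue bound for $E_j$ give
\begin{equation}\label{eq:b}
W^*a^\circ_\tau W\approx\sum_je_{j,j'}\otimes h_{\tau,j}\ ,\qquad\operatorname{Re}a_0^\circ\approx WW^*\ .
\end{equation}
For $e\in E_j$, the difference ${}^eP_\theta-p_{\theta,j}$ is the sum of the projections of those functionals $\psi\neq\theta$ on $A_j$ with $(\psi-\theta)\iota_e=0$. By (C1) its average over $e$ has norm at most $2^{1-b}\leq1/d$. With $\mathbf p_\theta=\sum_je_{j,j}\otimes p_{\theta,j}$ this gives
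\begin{equation}\label{eq:c}
P_\theta W\approx W\mathbf p_\theta=P_\theta W\mathbf p_\theta\ .
\end{equation}
By \eqref{eq:a}--\eqref{eq:c} we have $\operatorname{Re}(P_\theta a_0P_\theta)\approx W\mathbf p_\theta W^*$, and then
\[
T(\theta,\tau,\theta')\approx\operatorname{Re}(P_\theta a_0P_\theta)\cdot P_\theta a_\tau P_{\theta'}\cdot\operatorname{Re}(P_{\theta'}a_0P_{\theta'})\in\C[G]\ .
\]

We compare $w_\theta$ with $|E_{j_0}|^{-1/2}\sum_{e\in E_{j_0}}e^{-1}p_{\theta,j_0}\in\C[G]$. This element acts by
\[
\delta_q\otimes x\longmapsto|E_{j_0}|^{-1/2}\sum_{v\in qE_{j_0}}\delta_v\otimes{}^qp_{\theta,j_0}x\ .
\]
The terms with $v\in(qY)^\circ$ give $w_\theta$, up to a factor $1-o(1)$ in each of its orthogonal columns. The other terms factor through the $\ell^2$-space of pairs $(q,v)$. The first factor has squared norm at most $\sqrt{2j_0}/|E_{j_0}|$, and the second has squared norm at most $2$ by Lemma~\ref{l:norms}(2).
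\end{proof}

Two commuting unitaries $x,y$ in a corner of a $C^*$-algebra define a homomorphism from $C(T^2)$. Let $\beta(x,y)\in K_0$ be the image of the Bott generator of rank zero. This class is additive for orthogonal sums and invariant under conjugation by partial isometries, and $\beta(x^2,y)=2\beta(x,y)$.

\begin{prop}\label{p:bott}
For suitable $d$ we have $\beta(u_1,u_2)=0\in K_0(\Cr G)$.
\end{prop}

\begin{proof}
Carry out the construction for a sequence $d_k\to\infty$, obtaining groups $G_k$, and consider
\[
\mathcal B=\prod\Cr G_k\Big/\bigoplus\Cr G_k\ \subset\ \prod\mathbb B(\mathcal H_k)\Big/\bigoplus\mathbb B(\mathcal H_k)\ .
\]
By Proposition~\ref{p:approx}, the sequences $T(\theta,\tau,\theta')$ and $w_\theta$ define elements of $\mathcal B$. So $\mathcal B$ contains the projections
\[
p=T(0,0,0),\quad q=T(\chi,0,\chi),\quad p_0=w_0w_0^*,\quad q_0=w_\chi w_\chi^*,\quad p'=p-p_0,\quad q'=q-q_0\ .
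\]
The operators $U_i=W(1\otimes u_i)W^*$ commute with these projections and with all $T(\theta,\tau,\theta')$. Types $4$ and $5$ show that $U_ip$ and $U_iq$ lie in $\mathcal B$. For $e$ one of the six projections, write $\beta(e)=\beta(U_1e,U_2e)\in K_0(\mathcal B)$.

The functional $0$ on $A_j$ has the two extensions $0$ and $\chi\sigma_j$ to $A_{j+1}$, and $\chi$ has the two extensions $\chi$ and $\chi\rho_j$. Therefore
\[
S_1=T(0,1,0),\quad S_2=T(0,2,\chi),\quad S_3=T(\chi,1,\chi),\quad S_4=T(\chi,3,\chi)
\]
are partial isometries with $S_1^*S_1=p'$, with $S_i^*S_i=q'$ for $i=2,3,4$, and with
\[
S_1S_1^*+S_2S_2^*=p\ ,\qquad S_3S_3^*+S_4S_4^*=q\ .
\]
It follows that $\beta(p)=\beta(p')+\beta(q')$ and $\beta(q)=2\beta(q')$. In other words,
\[
\beta(p_0)=\beta(q')=\beta(q_0)\ .
\]
Next, $z=T(\chi,6,\chi)$ is a unitary in $q\mathcal Bq$ commuting with $S_3S_3^*$ and $q_0$, and $zq_0=U_1q_0$. The exponents of $u_1$ were chosen so that $z'=S_3^*zS_3=S_4^*zS_4$ satisfies $z'^2=zq'$. Thus
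\[
\beta(q_0)+\beta(zq',U_2q')=\beta(z,U_2q)=2\beta(z',U_2q')=\beta(zq',U_2q')\ .
\]
We conclude that $\beta(p_0)=\beta(q_0)=0$.

Conjugate by $w_\theta$, and lift the resulting stable equivalences of projections from $\mathcal B$. For large $k$ and both values of $\theta$ we get
\[
\beta(u_1p_{\theta,j_0},u_2p_{\theta,j_0})=0\in K_0(\Cr G_k)\ .
\]
The unit is the orthogonal sum of $p_{0,j_0}$ and of conjugates of $p_{\chi,j_0}$ by elements of $\GL_{j_0}(\F_2)$. These elements commute with $u_1$ and $u_2$, so $\beta(u_1,u_2)=0$.
\end{proof}

\section{Proof of Theorem~\ref{t:example}}\label{s:proof}

Fix $G$ as in Proposition~\ref{p:bott}. We detect the torus first in $\wt G$, where normal forms are available. Write $\wt A=\wt A_Y$, and let $L=\wt A\rtimes\GL$. This is a locally finite subgroup of $\wt G$, and $(\wt A\rtimes H)/L=\Z^2$.

Let $\mathcal X$ be the Cayley graph of $\wt G$ for the generators $S$ and $F$, and write its vertex $xv$ as $(x,v)\in\wt N\times Q$. Let $\Theta$ be the subgraph spanned by $\wt A\times Y$. Its stabilizer is $\wt A\rtimes H$, and its translates are the subgraphs spanned by the sets $x\wt A_C\times C$.

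\begin{lem}\label{l:cochain}
For every $\omega\in H^1(Y;\Q)$ there is a class in $H^1(\mathcal X;\Q)$ that restricts to the pullback of $\omega$ on $\Theta$, and to zero on all other translates of $\Theta$.
\end{lem}

\begin{proof}
By Corollary~\ref{c:forest} we can extend $\omega$ to a cochain on $X$ which is exact on every cell other than $Y$. For $v,w$ in such a cell let $\omega(v,w)$ be the integral along a path in it. This does not depend on the cell, since intersections of cells are connected. By Lemma~\ref{l:helly},
\begin{equation}\label{eq:cocycle}
\omega(v,v')+\omega(v',v'')=\omega(v,v'')
\end{equation}
for pairwise linked vertices outside $Y$.

If $x\in\wt N\setminus\wt A$, the coset $\wt Ax$ has a unique element none of whose reduced words starts with a lamp in $Y$. The vertices whose lamps can start a reduced word for this element form a non-empty set $I(x)$. They are pairwise linked and lie outside $Y$. Choose $\pi(x)\in I(x)$, and define
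\[
\Pi(x,v)=v\ \text{ if }x\in\wt A\ ,\qquad\Pi(x,v)=\pi(x)\ \text{ otherwise.}
\]
Consider a translate $x\wt A_C\times C$ other than $\Theta$. There are two cases.

If $x\wt A_C$ meets $\wt A$, then $C\neq Y$. Each element of $x\wt A_C$ lies in $\wt Aa$ for some $a\in\wt A_C$, so $\Pi$ maps the translate into $C$.

Otherwise let $x_0\neq1$ be a shortest element of $\wt Ax\wt A_C$. For $a\in\wt A_C$ the product $x_0a$ is reduced. Its initial syllables are those of $x_0$, and those of $a$ at vertices linked to all vertices occurring in $x_0$. Moving the ones in $Y$ into $\wt A$, we see that $\Pi$ maps the translate into
\[
I(x_0)\cup\{v\in C\setminus Y\mid v\text{ is linked to all vertices occurring in }x_0\}\ .
\]
These vertices are pairwise linked and lie outside $Y$.

Now define a cochain on $\mathcal X$. On an edge $(x,v)\to(x,vs)$ with $x\in\wt A$ and $s\in S$, use the value of $\omega$ on $v\to vs$. On any other edge $y\to y'$ use $\omega(\Pi(y),\Pi(y'))$, understood as zero if the two vertices agree. Every edge lies in a translate of $\Theta$, so this is defined. On $\Theta$ we get the pullback of $\omega$. On the other translates the cochain is exact, in the first case because $\omega$ is exact on $C$, and in the second by~\eqref{eq:cocycle}.
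\end{proof}

\begin{prop}\label{p:class}
There is a class $\gamma\in H^2(\wt G;\Q[\wt G/L])$ whose value on the fundamental class of $\Z^2$ is represented by the coset $L$.
\end{prop}

\begin{proof}
All homology is rational. If a group acts freely on a connected graph, the exact sequence $0\to H_1\to C_1\to C_0\to\Q\to0$ defines a canonical class in its second cohomology with coefficients in $H_1$. This class is natural for equivariant maps of graphs. For $\Z^2$ acting on the square grid $\mathcal G$, we have $H_1(\mathcal G)=\Q[\Z^2]$, and the canonical class takes the value $1$ on the torus.

Since $H$ acts freely on $Y$, there is a map $Y\to\mathcal G$ that is equivariant for $H\to\Z^2$. It gives a map $H_1(\Theta)\to H_1(Y)\to\Q[\Z^2]$, and by induction a $\wt G$-map
\[
\bigoplus_{\Theta'}H_1(\Theta')\lra\Q[\wt G/L]\ ,
\]
where $\Theta'$ runs over the translates of $\Theta$. The sum surjects onto $H_1(\mathcal X)$, because all defining relations of $\wt G$ can be read on loops in $\Theta$. By Lemma~\ref{l:cochain} and equivariance, each component of an element of the kernel has zero image in its copy of $H_1(Y)$. So the map descends to $H_1(\mathcal X)$.

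Let $\gamma$ be the image of the canonical class of $\mathcal X$. Since $Y$ is connected, there is a $\Z^2$-equivariant map $\mathcal G\to\{1\}\times Y\subset\mathcal X$. By naturality, $\gamma$ restricts on $\Z^2$ to the image of the canonical class of $\mathcal G$.
\end{proof}

We now pass to a finitely presented group by Higman's rope trick~\cite{Hi}, see also~\cite[Section~IV.7]{LS}. Write $G=\Phi/R$, with $\Phi$ free of finite rank. As $R$ is recursively enumerable, the double $D=\Phi*_R\Phi$ embeds in a finitely presented group $K_0$. Put $K=K_0*\Z^{m-2}$. Let $\phi\colon D\to G$ be the quotient map on the first copy of $\Phi$ and trivial on the second, and form the HNN extension
\[
\Gamma=\langle\,G\times K,\ t\mid t^{-1}(1,x)t=(\phi(x),x)\text{ for }x\in D\,\rangle\ .
\]
It suffices to impose the last relation for generators of $D$. The relations of $G$ then follow from the finitely many others: the two copies of $r\in R$ are equal in $K$, and conjugation by $t$ fixes one and multiplies the other by the word $r$ in the generators of $G$. So $\Gamma$ is finitely presented. It contains $\Z^m=\Z^2\times\Z^{m-2}\subset G\times K$.

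\begin{prop}\label{p:total}
If $V$ is a $\Q\Gamma$-module and $v\neq0$ is invariant, then $[T^m]\otimes v\neq0\in H_m(\Gamma;V)$.
\end{prop}

\begin{proof}
Consider the maps
\[
H_m(\wt G\times K;V)\lra H_m(G\times K;V)\lra H_m(\Gamma;V)\ .
\]
The first is an isomorphism by Proposition~\ref{p:lamps}(3) and the Hochschild--Serre spectral sequence. The second is injective by the Mayer--Vietoris sequence, since $D$ is an amalgam of free groups and so $H_m(D;V)=0$.

Because $\Z^{m-2}$ is a free factor of $K$, there is a class $\gamma'\in H^{m-2}(K;\Q K)$ whose value on $T^{m-2}$ is represented by $1$. Evaluating $\gamma\times\gamma'$ gives a map
\[
H_m(\wt G\times K;V)\lra V\otimes_{\wt G\times K}\Q[(\wt G\times K)/L]=V_L\ ,
\]
which sends $[T^m]\otimes v$ to the class of $\pm v$. This class is not zero. Otherwise $v$ would be a finite sum $\sum(l_i-1)v_i$, and averaging over the finite group generated by the $l_i\in L$ would give $v=0$.
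\end{proof}

Give $T^m=T^2\times T^{m-2}$ a product spin structure. The index of $T^2$ in $K_0(\Cr\Z^2)$ is $\pm\beta(u_1,u_2)$. By Proposition~\ref{p:bott} and the product formula, the index of $T^m$ vanishes in $K_m(\Cr(G\times\Z^{m-2}))$. Since $G\times\Z^{m-2}$ is a subgroup of $\Gamma$, it vanishes in $K_m(\Cr\Gamma)$. Complexification followed by realification is multiplication by $2$, so twice the real index vanishes too.

As $m\geq4$ and $\Gamma$ is finitely presented, spin surgeries in dimensions $0$ and $1$ turn the map $T^m\sqcup T^m\to B\Gamma$ into the classifying map of a connected closed spin manifold $M$ with fundamental group $\Gamma$. By bordism invariance, $\alpha(M)=0$, $\alpha_\R(M)=0$, and $c_*[M]=2[T^m]$. Proposition~\ref{p:total} shows that $M$ is totally essential. This proves Theorem~\ref{t:example}.

\end{document}
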